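\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\q}{{\mathbf q}}
\newcommand{\z}{{\mathbf z}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bead}{{\bullet}}
\newcommand{\hole}{{\circ}}

\begin{document}

\title{The simple Specht modules of the Ariki--Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

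\subjclass[2020]{20C08, 20C30, 05E10}

\begin{abstract}
We determine which Specht modules of the Ariki--Koike algebras are simple, over any field and for all nonzero parameters. This includes the Hecke algebra of type $B$. It also includes the remaining case $q=-1$ in type $A$, where we prove the conjecture of Fayers and Mathas and its analogue in positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the question of which irreducible representations of a generic Hecke algebra stay irreducible when the parameters are specialized. In type $B$ such a representation has many natural integral forms. There are the Specht modules of Dipper, James and Murphy [DJM1], the Kazhdan--Lusztig cell modules for the various weight functions considered in [BGIL] and, for one-line bipartitions, the standard modules of the blob algebra. Ryom-Hansen [RH] identified the last of these with cell modules for a particular weight function and showed that different weight functions give nonisomorphic modules in general. All these modules have the same composition factors, so they agree as soon as one of them is simple. We determine exactly when this happens, in type $B$ and for every Ariki--Koike algebra.

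\medskip
In type $A$ the question has a long history, starting with Carter's conjecture for the symmetric groups. Let $q$ be the Hecke parameter, $e$ its quantum characteristic and $p$ the characteristic of the field. James and Mathas settled the case of $e$-regular partitions in [JM1] and the symmetric groups in characteristic $2$ in [JM2]. Their conjecture for $q\neq -1$ was proved by Lyle and Fayers [Ly1, Ly2, Fa1, Fa2]. What remained was $q=-1$ with $\lambda$ \emph{doubly singular}, meaning that neither $\lambda$ nor its conjugate $\lambda'$ is $2$-regular. For $p=0$, Fayers and Mathas conjectured that the Specht module $S^\lambda$ is then simple exactly when $\lambda$ or $\lambda'$ belongs to an explicit family, the FM-partitions. Fayers and Lyle [FL1, FL2] proved that this condition is necessary. For $p>0$, Fayers [Fa3] proved that only finitely many doubly singular partitions give simple modules.

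\medskip
In higher level less was known. When $q\in\C$ is not a root of unity, the question is that of the irreducibility of an induction product of evaluation modules. For two factors it was answered by Leclerc, Nazarov and Thibon [LNT] in terms of weakly separated sets, and Molev [Mo] obtained the corresponding result for Yangians. Fayers [Fa4] treated type $B$ when $q$ is not a root of unity, and reduced the case $q=-1$ of type $B$ to type $A$. We know of no earlier classification at the other roots of unity, even in type $B$.

\medskip
Our first main result, Theorem \ref{minusone}, completes type $A$. \emph{For $q=-1$ and $\lambda$ doubly singular, $S^\lambda$ is simple if and only if $\lambda$ or $\lambda'$ is an FM-partition and, when $p>0$, $\lambda$ is a $2p$-core.} Our second main result, Theorem \ref{main}, deals with arbitrary nonzero parameters $q,Q_1,\ldots,Q_l$. \emph{The Specht module of the multipartition $(\lambda^{(1)},\ldots,\lambda^{(l)})$ is simple if and only if}
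\begin{itemize}
\item \emph{every $S^{\lambda^{(u)}}$ is simple in type $A$;}
\item \emph{whenever $u\ne v$ and $Q_u=q^mQ_v$, the beta-set of $\lambda^{(u)}$, shifted by $m$, is weakly separated from that of $\lambda^{(v)}$;}
\item \emph{if $q=-1$, $u\neq v$ and $Q_u=\pm Q_v$, then $\lambda^{(u)}$ or $\lambda^{(v)}$ is a $2$-core.}
\end{itemize}
Together with the earlier results in type $A$, this is a combinatorial answer in all cases. Those results, including [FL2], and the criterion of [LNT] are used as input.

\medskip
The main idea is to prove self-duality before proving simplicity. Self-duality is governed by one determinant, so it can be tested in codimension one on the space of parameters. Reductions to codimension one are familiar from deformation arguments such as those of [AJS]. We then pass from self-duality to simplicity by the branching methods of Kleshchev, Grojnowski and Vazirani. This step is in the spirit of the theorem of [KKKO] that a real simple module has a simple product with any simple module that commutes with it, but our factors need not be real. For $q=-1$ and $p=0$ we use instead the injectivity of the Steinberg module of a quantum general linear group.

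\medskip
The article is organized as follows. In the next section we fix notation, state the known results that we need and prove two Lemmas on restriction. Section 3 contains the deformation argument. Section 4 treats $q=-1$ in type $A$, and Section 5 treats the Ariki--Koike algebras. In the last section we return to cell modules and the blob algebra and give examples.

\section{Basic notation and Specht modules}

Let $F$ be a field of characteristic $p\geq 0$ and let $q\in F^\times$. Let $e$ be the least positive integer with $1+q+\cdots+q^{e-1}=0$, or $\infty$ if there is none. Ariki--Koike algebras are cellular, so their simple modules are absolutely simple. We may therefore assume that $F$ is algebraically closed.

\medskip
Let $\lambda$ be a partition. The \emph{content} of the node in row $r$ and column $c$ is $c-r$. We write $h(\lambda)$ for the largest hook length of $\lambda$, with $h(\emptyset)=0$. The partition is \emph{$d$-restricted} if $\lambda_r-\lambda_{r+1}<d$ for all $r$, it is \emph{$d$-regular} if $\lambda'$ is $d$-restricted, and it is a \emph{$d$-core} if no hook length is divisible by $d$. The beta-set of $\lambda$ is
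$$B(\lambda):=\{\lambda_r-r \mid r\geq 1\}\subset\Z .$$
Its elements are called \emph{beads} and the other integers \emph{holes}. The hook lengths are the positive differences between a bead and a hole. An addable node of content $x$ corresponds to a bead at $x-1$ and a hole at $x$, and a removable one to a hole at $x-1$ and a bead at $x$. There are exactly $\lambda_1$ holes below the largest bead $\lambda_1-1$.

\medskip
Let $\lambda,\mu$ be partitions, let $m\in\Z$ and set $X:=B(\lambda)+m$ and $Y:=B(\mu)$. List the symmetric difference of $X$ and $Y$ in increasing order, writing $\mathsf x$ for an element of $X\setminus Y$ and $\mathsf y$ for an element of $Y\setminus X$. We say that $(\lambda,\mu)$ is \emph{$m$-separated} if this sequence has no subsequence
$$\mathsf{xyx}\ \text{ when } m>0,\qquad \mathsf{yxy}\ \text{ when } m<0,\qquad \mathsf{xyxy}\text{ or }\mathsf{yxyx}\ \text{ when } m=0 .$$
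This is the weak separation of Leclerc and Zelevinsky [LZ]. It is equivalent to $(\mu,\lambda)$ being $(-m)$-separated. Since $B(\lambda')=\{-1-x\mid x\notin B(\lambda)\}$, it is also equivalent to $(\lambda',\mu')$ being $(-m)$-separated.

\medskip
Let $\HH_n$ be the Hecke algebra of the symmetric group, with generators $T_1,\ldots,T_{n-1}$ satisfying $(T_k-q)(T_k+1)=0$. Let $\A_n\supset\HH_n$ be the affine Hecke algebra. It has additional commuting invertible generators $X_1,\ldots,X_n$, with $T_kX_kT_k=qX_{k+1}$ and $T_kX_j=X_jT_k$ for $j\neq k,k+1$. All modules are finite dimensional. We write $M\circ N$ for the module induced from the $\A_m\otimes\A_n$-module $M\boxtimes N$; this is exact in both arguments. We write $M^*$ for the dual with respect to the antiautomorphism fixing the generators.

\medskip
Let $S^\lambda$ be the Specht module for $\HH_n$ in the convention of [Ma]. It is the specialization of a free $\Z[\q^{\pm1}]$-module, and it is generated by a vector which over $\QQ(\q)$ is the seminormal vector of the tableau filled along the rows. For $z\in F^\times$ we let $S^\lambda(z)$ be the $\A_n$-module obtained by letting $X_1$ act as $z$, and we identify $S^\lambda$ with $S^\lambda(1)$. If $\#$ is the automorphism $T_k\mapsto -qT_k^{-1}$, $X_k\mapsto X_k^{-1}$, then
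\begin{equation}\label{conj}
(S^{\lambda})^*\cong (S^{\lambda'})^{\#},
\end{equation}
see [Ma, Chapter 3]. In particular $S^\lambda$ is simple if and only if $S^{\lambda'}$ is.

\medskip
Define the \emph{value} of a node of hook length $h$ to be $0$ if $e\nmid h$ and $1+v_p(h/e)$ otherwise. Here $v_p$ is the $p$-adic valuation and $v_0=0$.

\begin{theorem}\label{typeA}
a) {\rm [JM1]} If $\lambda$ is $e$-regular, then $S^\lambda$ is simple if and only if the value is constant on each column of $\lambda$.

b) {\rm [Ly1, Ly2, Fa1, Fa2]} If $q\neq-1$, then $S^\lambda$ is simple if and only if, for each node of $\lambda$, the value is constant on its row or on its column.
\end{theorem}

Let $Q_1,\ldots,Q_l\in F^\times$. The Ariki--Koike algebra is the quotient of $\A_n$ by the relation $\prod_u(X_1-Q_u)=0$. It has a Specht module $S^{\bl}$ for each multipartition $\bl=(\lambda^{(1)},\ldots,\lambda^{(l)})$ of $n$, see [DJM2]. Set
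$$M(\bl):=S^{\lambda^{(1)}}(Q_1)\circ\cdots\circ S^{\lambda^{(l)}}(Q_l).$$
For generic parameters this product, taken in any order, is isomorphic to $S^{\bl}$. By the Brauer--Nesbitt Theorem it has the same composition factors as $S^{\bl}$ for all parameters. We shall work with $M(\bl)$. A node of content $x$ in $\lambda^{(u)}$ has \emph{residue} $i=q^xQ_u$, and is then called an $i$-node.

\begin{theorem}\label{two}
a) {\rm [DM]} If $Q_u/Q_v\notin q^{\Z}$ for all $u\neq v$ and every $S^{\lambda^{(u)}}$ is simple, then $M(\bl)$ is simple.

b) {\rm [LNT]} Over $\QQ(\q)$, the module $S^\lambda(\q^m)\circ S^\mu(1)$ is simple if and only if $(\lambda,\mu)$ is $m$-separated.
\end{theorem}

\emph{In the rest of this section we assume that $q\neq1$.} A \emph{word} of an $\A_n$-module is a simultaneous eigenvalue $(i_1,\ldots,i_n)$ of $X_1,\ldots,X_n$. The character $\ch M$ records the dimensions of the generalized eigenspaces. Thus $\ch M(\bl)$ is the sum of the residue sequences of the standard $\bl$-tableaux. Let $\varepsilon_i(M)$ be the largest $r$ such that some word of $M$ ends in $r$ letters $i$, and set $L(i):=S^{(1)}(i)$. The following facts are standard, see [Gr, GV], or [Kl] for an exposition in the degenerate case.

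\begin{itemize}
\item[(H1)] The characters of the simple modules are linearly independent, and the simple modules are self-dual. Moreover $(M\circ N)^*\cong N^*\circ M^*$.
\item[(H2)] Let $M$ and $N$ be modules for $\A_m$ and $\A_n$. The restriction of $M\circ N$ to $\A_m\otimes\A_n$ has a filtration with one layer $M\boxtimes N$ and all other layers of the form $(M'\circ N')\boxtimes(M''\circ N'')$. Here $M'\boxtimes M''$ and $N'\boxtimes N''$ are composition factors of the restrictions of $M$ to $\A_{m-k}\otimes\A_k$ and of $N$ to $\A_k\otimes\A_{n-k}$, for some $k\geq1$.
\item[(H3)] Let $D$ be simple and $r=\varepsilon_i(D)$. The sum of the generalized eigenspaces of $D$ for the words ending in $r$ letters $i$ is isomorphic to $D^-\boxtimes L(i)^{\circ r}$, with $D^-$ simple. In particular $D$ is a quotient of $D^-\circ L(i)^{\circ r}$.
\end{itemize}
We also use an elementary observation.
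\begin{itemize}
\item[(H4)] Suppose that $D$ occurs once as a composition factor of $M$, that every simple quotient of $M$ is isomorphic to $D$, and that $D$ embeds in $M$. Then $M\cong D$.
\end{itemize}
Indeed, $M$ has a unique maximal submodule, and this does not contain $D$.

\begin{lemma}\label{branch}
Let $r$ be the number of removable $i$-nodes of $\bl$, and let $\bl^-$ be obtained by removing all of them.

a) If $M(\bl)$ is simple, then so is $M(\bl^-)$.

b) Suppose that $M(\bl^-)$ is simple and $M(\bl)$ is self-dual. If $\varepsilon_i(D)\geq r$ for all simple quotients $D$ of $M(\bl)$, or for all simple submodules, then $M(\bl)$ is simple.

c) Let $l=1$ and $\bl=(\lambda)$. If $\lambda$ has no addable $i$-node and $S^{\lambda^-}$ is simple, then $S^\lambda$ is simple.
\end{lemma}

\begin{proof}
Since $q\neq1$, removing an $i$-node creates no new removable $i$-node. Hence $\varepsilon_i(M(\bl))=r$, and the part of $\ch M(\bl)$ ending in $r$ letters $i$ is $r!\,\ch M(\bl^-)$ followed by those letters. As $\dim L(i)^{\circ r}=r!$, we get from (H1) and (H3) that
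$$[M(\bl^-)]=\sum_D\,[D^-]$$
in the Grothendieck group. The sum is over the composition factors $D$ of $M(\bl)$ with $\varepsilon_i(D)=r$, counted with multiplicity. This gives $a)$. It also shows that there is exactly one such factor when $M(\bl^-)$ is simple. A self-dual module has the same simple submodules as simple quotients, so $b)$ follows from (H4).

For $c)$, recall from [LLT, Gr] that the exact functors of $i$-restriction and $i$-induction define an integrable $\mathfrak{sl}_2$-action on the sum of the Grothendieck groups of the $\HH_n$. The weight of the block of $\lambda$ is the number of addable minus the number of removable $i$-nodes, here $-r$. Since $i$-induction kills $S^\lambda$, it kills each composition factor $D$. So $[D]$ is a lowest weight vector of weight $-r$, and $\varepsilon_i(D)=r$. Hence there is only one composition factor.
\end{proof}

\begin{lemma}\label{cut}
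a) Let $\sigma$ consist of the first $r$ rows of $\lambda$, and let $D$ be a simple quotient of $S^\lambda$. If $S^\sigma$ is simple, then it embeds in the restriction of $D$ to $\HH_{|\sigma|}$.

b) Let $\sigma$ consist of the first $r$ columns of $\lambda$ and $\tau$ of the other columns, and let $D$ be a simple submodule of $S^\lambda$. If $S^\sigma$ is simple, then it embeds in the restriction of $D$ to $\HH_{|\sigma|}$. If $S^\tau$ is simple, then $\varepsilon_i(D)\geq\varepsilon_i(S^\tau(q^r))$ for all $i$.
\end{lemma}

\begin{proof}
In $a)$, let $\tau$ consist of the other rows. Over $\QQ(\q)$ the seminormal form gives a homomorphism of $\A_{|\sigma|}\otimes\A_{|\tau|}$-modules
$$S^\sigma(1)\boxtimes S^\tau(\q^{-r})\longrightarrow S^\lambda(1)$$
that sends the generator to the generator. It therefore preserves the $\Z[\q^{\pm1}]$-forms and can be specialized to $F$. Its image generates $S^\lambda$, so its composite with $S^\lambda\rightarrow D$ is nonzero. As an $\HH_{|\sigma|}$-module the source is a sum of copies of $S^\sigma$, and $a)$ follows.

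For $b)$, apply this construction to $\lambda'$ and twist by $\#$. Since $D$ is a quotient of $(S^\lambda)^*$, we get from (\ref{conj}) a nonzero homomorphism $S^\sigma(1)^*\boxtimes S^\tau(q^r)^*\rightarrow D$. If one of the two tensor factors is simple, then it embeds in the restriction of $D$ to the corresponding factor of $\A_{|\sigma|}\otimes\A_{|\tau|}$. Both statements follow.
\end{proof}

\section{Deformation}

We begin with two remarks on modules that are free of finite rank over a domain $\OO$. The first is that \emph{absolute simplicity passes to more generic points}. If it holds over the residue field of a prime $\mathfrak m$, then it holds over the residue field of every prime contained in $\mathfrak m$. Indeed, it means that the algebra maps onto the full matrix algebra, which is the nonvanishing of some minor. The second is the following Lemma.

\begin{lemma}\label{purity}
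Let $\OO$ be a unique factorization domain, and let $M$ and $N$ be modules for an $\OO$-algebra, both free of finite rank over $\OO$. Suppose that they become isomorphic over the field of fractions of $\OO$. Suppose also that, for every prime element $\pi$, the module $M$ becomes simple over the field of fractions $\kappa(\pi)$ of $\OO/\pi\OO$. Then $M\cong N$.
\end{lemma}

\begin{proof}
Choose an isomorphism $\varphi$ over the field of fractions, and scale it so that its matrix entries lie in $\OO$ and have no common prime factor. For each $\pi$, the map $\varphi\otimes\kappa(\pi)$ is nonzero and has a simple source, so it is injective. Hence no prime element divides $\det\varphi$, and $\det\varphi$ is a unit.
\end{proof}

We need two applications of it.

\begin{Prop}\label{selfdual}
Let $p$ be an odd prime, $q=-1$ and $h(\lambda)<2p$. If $S^\lambda$ is simple over $\C$ at $q=-1$, then $S^\lambda$ is self-dual over $F$.
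\end{Prop}

\begin{proof}
Let $\OO$ be the localization of $\Z[\q]$ at $(p,\q+1)$. We apply Lemma \ref{purity} to $S^\lambda$ and its dual over $\OO$. Let $\pi$ be a prime element and let $d$ be the quantum characteristic of $\q$ in $\kappa(\pi)$. If $\pi=p$, then $d=\infty$. Otherwise $\kappa(\pi)$ has characteristic zero. In that case, if $d$ is finite then $\pi$ is the cyclotomic polynomial $\Phi_d$, so $p$ divides $\Phi_d(-1)$ and $d=2p^j$ with $j\geq0$. Thus $d=2$ or $d>h(\lambda)$. In the first case $S^\lambda$ is simple over $\kappa(\pi)=\QQ$ by assumption. In the second it is simple over $\kappa(\pi)$ by Theorem \ref{typeA}\,$a)$.
\end{proof}

\begin{Prop}\label{commute}
Let $y,z\in F^\times$. Suppose that $S^\lambda$ and $S^\mu$ are simple over $F$, and that $(\lambda,\mu)$ is $m$-separated for every $m\in\Z$ with $z=q^my$. Then
$$S^\lambda(z)\circ S^\mu(y)\cong S^\mu(y)\circ S^\lambda(z).$$
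\end{Prop}

\begin{proof}
Rescaling the $X_k$, we may take $y=1$. Let $\OO$ be the localization of $\Z[\q^{\pm1},\z^{\pm1}]$ at the kernel of the map to $F$ given by $\q\mapsto q$, $\z\mapsto z$. We apply Lemma \ref{purity} to $M:=S^\lambda(\z)\circ S^\mu(1)$ and $N:=S^\mu(1)\circ S^\lambda(\z)$, which are isomorphic for generic parameters.

Let $\pi$ be a prime element. Both Specht modules are simple over $\kappa(\pi)$, because they are simple over $F$. If $\z\notin\q^{\Z}$ in $\kappa(\pi)$, then $M$ is simple over $\kappa(\pi)$ by Theorem \ref{two}\,$a)$. Otherwise $\pi=\z-\q^m$ for some $m$, up to a unit. Then $\kappa(\pi)=\QQ(\q)$, and $z=q^m$ because $\pi$ is not a unit of $\OO$. So $M$ is simple over $\kappa(\pi)$ by Theorem \ref{two}\,$b)$.
\end{proof}

\section{The case $q=-1$}

In this section $q=-1$, so that $e=2$. Theorem \ref{typeA}\,$a)$ and (\ref{conj}) settle the question unless $\lambda$ is doubly singular.

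\medskip
Let $\lambda$ be doubly singular. Let $a$ be maximal with $\lambda_a-\lambda_{a+1}\geq2$, let $b$ be maximal with $\lambda_b=\lambda_{b+1}\geq1$, and set $c:=\lambda'_1-a$. Following [FL2], $\lambda$ is an \emph{FM-partition} if
\begin{itemize}
\item $\lambda_r-\lambda_{r+1}\leq1$ for all $r\neq a$;
\item $\lambda_b\geq a-1\geq b$;
\item $\lambda_1>\cdots>\lambda_c$;
\item the contents of all addable nodes have the same parity, except that for $c=0$ nothing is required of the addable nodes in the first row and the first column.
\end{itemize}

\begin{theorem}[{[FL2]}]\label{FL}
If $\lambda$ is doubly singular and $S^\lambda$ is simple over $\C$, then $\lambda$ or $\lambda'$ is an FM-partition.
\end{theorem}

It is convenient to restate the definition. Read $B(\lambda)$ from the first hole to the last bead, writing $\hole$ for a hole and $\bead$ for a bead. The first condition and the inequality $a-1\geq b$ say that we obtain
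\begin{equation}\label{word}
(\hole\bead)^c\ \hole^g\ \bead^{k_0}\,\hole\,\bead^{k_1}\,\hole\,\cdots\,\hole\,\bead^{k_s},\qquad g\geq2,\quad k_0+\cdots+k_s=a,
\end{equation}
where all $k_j\geq1$ and some $k_j\geq2$. Let $t$ be minimal with $k_t\geq2$, so that $\lambda_b=c+g+t$. The other conditions become
\begin{itemize}
\item[(F1)] $c+g+t\geq a-1$;
\item[(F2)] $k_1,\ldots,k_{s-1}$ are odd;
\item[(F3)] if $c>0$, then $g+k_0$ is even, $k_1,\ldots,k_s$ are odd, and the list $k_0,\ldots,k_s$ ends in at least $c-1$ entries $1$.
\end{itemize}

Call a partition \emph{alternating} if any two consecutive nonzero parts differ by an odd number. Let $\TT$ be the set of partitions
\begin{equation}\label{shape}
(g^a)+\nu,\qquad a\geq1,\quad g\geq0,\quad \nu'_1\leq a,\quad \nu'\text{ alternating}.
\end{equation}

\begin{lemma}\label{reduce}
Let $\lambda$ be an FM-partition, with the notation (\ref{word}).

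a) Suppose that $c>0$. Let $\lambda^-$ be obtained by removing all removable nodes whose content has parity opposite to that of the addable nodes. Then $\lambda^-$ is an FM-partition with $c-1$ in place of $c$ and an odd number in place of $g$. For $d$ even, $\lambda^-$ is a $d$-core if and only if $\lambda$ is.

b) Suppose that $c=0$. Then $\lambda$ has the form (\ref{shape}) with the same $g$ and $a$, and each of $1,2,\ldots,h(\lambda)$ is a hook length of $\lambda$.

c) Suppose that $c=0$ and $t>0$. There is an FM-partition $\lambda^+$, with $c=0$ and with $t-1$ in place of $t$, such that the contents of its removable nodes have the same parity and removing all these nodes gives $\lambda$.
\end{lemma}

\begin{proof}
$a)$ We move down by one step the first $c$ beads of (\ref{word}) and the first bead of each block $\bead^{k_j}$ with $j\geq1$. We also move the first bead of $\bead^{k_0}$ if $g$ is odd. So $c$ decreases by one, and the other data change as follows. If $g$ is odd, keep $g$ and put an entry $1$ in front of the list of the $k_j$. If $g$ is even, add $1$ to $g$ and to $k_0$. In both cases, then subtract $1$ from the last entry, and delete that entry if it becomes zero.

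If $g$ is odd, all $k_j$ are odd, so $k_t\geq3$ and $t$ increases by one. If $g$ is even, $k_0$ is even and $t$ remains $0$. Thus $c+g+t$ and $a$ are unchanged, and (F1) and (F2) hold for $\lambda^-$. If $c\geq2$, then $k_s=1$ is deleted. The new $g$ and all remaining entries are odd, and the last $c-2$ entries are $1$, which gives (F3).

Finally, $\lambda$ has no addable node of the parity in question. So $B(\lambda^-)$ is the image of $B(\lambda)$ under the permutation of $\Z$ that exchanges $x-1$ and $x$ for all $x$ of that parity. This permutation commutes with translation by an even number $d$, and $\lambda$ is a $d$-core if and only if $B(\lambda)-d\subset B(\lambda)$.

\medskip
$b)$ The columns after the first $g$ have lengths $k_j+\cdots+k_s$ for $1\leq j\leq s$, so they form an alternating partition by (F2). Number the positions in (\ref{word}) from $0$ to $h(\lambda)$. For $1\leq d\leq g$ there is a bead at $g$ and a hole at $g-d$. For $g<d\leq h(\lambda)$ there is a bead at $d$ or at $d+1$, and there are holes at $0$ and $1$.

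\medskip
$c)$ Here $k_0=1$ and $s\geq1$. Take for $\lambda^+$ the partition with data $g+1$ and $(k_1,\ldots,k_{s-1},k_s+1)$. Its removable nodes correspond to the first beads of its blocks, and the positions of these have the same parity by (F2). The other statements are immediate.
\end{proof}

The next Proposition is the key step in characteristic zero.

\begin{Prop}\label{zero}
Let $\lambda=(g^a)+\nu$ be as in (\ref{shape}), with $g\geq a-1$. Then $S^\lambda$ is simple over $\C$.
\end{Prop}

\begin{proof}
We use induction on $a$, the case $a=1$ being trivial. Let $a\geq2$ and $n:=|\lambda|$. If $\nu'_1=a$ we move the first column of $\nu$ into the rectangle, so we may assume that $\nu'_1<a$. Let $\delta:=(a-1,a-2,\ldots,1)$. This is a $2$-core, so it is the only partition in its block of $\HH_{|\delta|}$. Let $f\in\HH_{|\delta|}$ be the idempotent of that block. By the branching rule, for any partition $\sigma$ with $|\sigma|\geq|\delta|$ we have
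\begin{equation}\label{idem}
fS^\sigma\neq0\quad\Longleftrightarrow\quad\delta\subset\sigma .
\end{equation}

We first show that at most one composition factor $D$ of $S^\lambda$, counted with multiplicity, satisfies $fD\neq0$. Let $G$ be the quantum general linear group of degree $a$ over $\C$ at $q=-1$, with natural module $E$ and Weyl modules $\Delta(\sigma)$. We use the following facts, see [Do, Chapters 3 and 4] and [DPS].
\begin{itemize}
\item The module $E^{\otimes n}$ is tilting, and $\HH_n$ maps onto $\End_G(E^{\otimes n})$.
\item For $\sigma$ a partition of $n$ with at most $a$ parts, $\Hom_G(\Delta(\sigma),E^{\otimes n})$ has the same composition factors as $S^\sigma$.
\item The Steinberg module $\Delta(\delta)$ is simple and injective. Indeed, it is injective for the Frobenius kernel, and the quotient $GL_a(\C)$ has semisimple representations.
\end{itemize}
By (\ref{idem}), the tilting module $fE^{\otimes|\delta|}$ is a sum of copies of $\Delta(\delta)$. Hence $fE^{\otimes n}=fE^{\otimes|\delta|}\otimes E^{\otimes(n-|\delta|)}$ is injective.

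Since $\nu'$ is alternating, the hook lengths in each row of $\nu$ have the same parity. A Weyl module of a $q$-Schur algebra is simple when the value is constant on each row of its partition, see [JM1] or [Ma, Chapter 5]. So $\Delta(\nu)$ is simple, and so is $\Delta(\lambda)\cong\Delta(\nu)\otimes\det^{g}$.

Set $K:=\Hom_G(\Delta(\lambda),E^{\otimes n})$ and take $0\neq\varphi\in K$ and $\psi\in fK$. The map $\varphi$ is a monomorphism and $\psi$ has its image in the injective module $fE^{\otimes n}$. Hence $\psi$ factors through $\varphi$, that is, $\psi\in\HH_n\varphi$. Thus any simple submodule $K_0$ of $K$ contains $fK$, and $f$ kills $K/K_0$. This proves the claim.

\medskip
The first $a-1$ rows of $\lambda$ form the partition $(g^{a-1})+\nu$. The first $a-1$ columns form $((a-1)^a)$, which is the conjugate of $(a^{a-1})$. Both have simple Specht modules by induction, and both contain $\delta$. By Lemma \ref{cut} and (\ref{idem}), $f$ kills no simple quotient and no simple submodule of $S^\lambda$. The claim and (H4) now show that $S^\lambda$ is simple.
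\end{proof}

The Steinberg module is not injective in positive characteristic, and there we use Proposition \ref{selfdual} instead.

\begin{Prop}\label{positive}
Let $p$ be an odd prime and let $\lambda\in\TT$ with $h(\lambda)<2p$. If $S^\lambda$ is simple over $\C$, then it is simple over $F$.
\end{Prop}

\begin{proof}
We use induction on $|\lambda|$, and may assume that $\lambda\neq\emptyset$. Write $\lambda=(g^a)+\nu$ as in (\ref{shape}) with $a=\lambda'_1$ and $g$ minimal. Then $\nu\neq\emptyset$, and if $g>0$ then $a-\nu'_1$ is even.

The $r:=\nu_1$ nodes at the bottom of the columns of $\nu$ are removable nodes of $\lambda$, and they all have the same residue $i$. The only other node of $\lambda$ that can be removable is $(a,g)$. Its residue is not $i$, because the contents $g-a$ and $g+1-\nu'_1$ have different parities. Let $\lambda^-$ be obtained by removing the $r$ removable $i$-nodes. Then $\lambda^-\in\TT$ and $h(\lambda^-)<2p$. By Lemma \ref{branch}\,$a)$, $S^{\lambda^-}$ is simple over $\C$, and so by induction it is simple over $F$.

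The partition $\nu'$ is $2$-regular. Its hook lengths are less than $2p$ and have constant parity on each column. So $S^\nu$ is simple over $F$ by Theorem \ref{typeA}\,$a)$ and (\ref{conj}). By Lemma \ref{cut}\,$b)$, every simple submodule $D$ of $S^\lambda$ has $\varepsilon_i(D)\geq r$. Finally, $S^\lambda$ is self-dual by Proposition \ref{selfdual}, and Lemma \ref{branch}\,$b)$ applies.
\end{proof}

We can now complete the classification in type $A$. The comparison with a primitive $2p$-th root of unity in the first half of the proof goes back to [Fa3].

\begin{theorem}\label{minusone}
Let $q=-1$ and let $\lambda$ be doubly singular. Then $S^\lambda$ is simple over $F$ if and only if $\lambda$ or $\lambda'$ is an FM-partition and, in case $p>0$, $\lambda$ is a $2p$-core.
\end{theorem}

\begin{proof}
Suppose that $S^\lambda$ is simple over $F$. Simplicity passes to more generic points of $\operatorname{Spec}\Z[\q^{\pm1}]$, so $S^\lambda$ is simple over $\C$ at $q=-1$. By Theorem \ref{FL} we may assume that $\lambda$ is an FM-partition.

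Let $p>0$. Since $\Phi_{2p}(-1)=p$, the module $S^\lambda$ is also simple over $\C$ at a primitive $2p$-th root of unity. Suppose that $\lambda$ is not a $2p$-core. By Theorem \ref{typeA}\,$b)$, there is a column or a row in which all hook lengths are divisible by $2p\geq4$.

If it is a column, its last node has arm length at least $3$, so that node lies in row $a\geq2$. But the first two hook lengths of the column differ by $\lambda_1-\lambda_2+1\in\{1,2\}$, a contradiction. If it is a row, its last node has leg length at least $3$, so the length of the row is a repeated part of $\lambda$. By (\ref{word}) the part $1$ is not repeated. So the row has at least two nodes, and its first two hook lengths differ by $\lambda'_1-\lambda'_2+1\in\{1,2\}$, again a contradiction.

\medskip
Conversely, let $\lambda$ be an FM-partition, and a $2p$-core if $p>0$. Assume first that $p\neq2$. By Lemma \ref{reduce}\,$a)$ and Lemma \ref{branch}\,$c)$ it is enough to treat the case $c=0$. If $t=0$, then $g\geq a-1$ by (F1), and $S^\lambda$ is simple over $\C$ by Proposition \ref{zero}. For general $t$ the same follows by induction, using Lemma \ref{reduce}\,$c)$ and Lemma \ref{branch}\,$a)$. This settles $p=0$. If $p$ is odd, Lemma \ref{reduce}\,$b)$ gives $\lambda\in\TT$ and $h(\lambda)<2p$, so Proposition \ref{positive} applies.

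Finally let $p=2$. If $c=0$, then $h(\lambda)<4$ by Lemma \ref{reduce}\,$b)$, so $\lambda=(2,2)$. This partition has $g=2$, so Lemma \ref{reduce}\,$a)$ excludes $c>0$. The two-dimensional module $S^{(2,2)}$ of the symmetric group is simple in characteristic $2$.
\end{proof}

\section{Ariki--Koike algebras}

We return to arbitrary $q\in F^\times$ and start with three properties of separation.

\begin{lemma}\label{sep}
a) Let $d\geq1$ and $0<\mu_1\leq\lambda_1$. If $(\lambda,\mu)$ is $m$-separated for all $m$ in some residue class modulo $d$, then $\mu$ is $d$-restricted.

b) Let $J\subset\Z$ contain no two consecutive integers. Remove from $\lambda$ all removable nodes with content in $J-m$, and from $\mu$ all those with content in $J$. If $(\lambda,\mu)$ is $m$-separated, then so is the new pair.

c) If $\mu$ has no addable node of content $m$, then $((1),\mu)$ is $m$-separated.
\end{lemma}

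\begin{proof}
Write $X:=B(\lambda)+m$ and $Y:=B(\mu)$, with $\lambda=(1)$ in $c)$.

$a)$ If $\mu$ is not $d$-restricted, then $Y$ has $d$ consecutive holes below its largest bead $y_1=\mu_1-1$. Choose $m$ in the given class so that the largest bead $x_1=\lambda_1-1+m$ of $X$ is one of these holes. Then $m<0$, $x_1\in X\setminus Y$ and $y_1\in Y\setminus X$. Below $x_1$ the set $X$ has $\lambda_1$ holes, whereas $Y$ has at most $\mu_1-1$. So some element of $Y\setminus X$ is less than $x_1$, and we have a forbidden subsequence $\mathsf{yxy}$.

$b)$ Consider a pair of positions $\{j-1,j\}$ with $j\in J$. If $X$ and $Y$ have different numbers of beads there, the pair contributes the same letters before and after the removal. If they have the same number, it contributes no letters afterwards. So the new sequence of letters is a subsequence of the old one.

$c)$ We have $X\setminus Y\subset\Z_{\leq m-2}\cup\{m\}$ and $Y\setminus X\subset\{m-1\}\cup\Z_{>m}$. By assumption $m-1\notin Y$ or $m\in Y$. So every $\mathsf x$ precedes every $\mathsf y$.
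\end{proof}

The next Lemma deals with the one configuration that our induction does not reach.

\begin{lemma}\label{stuck}
Let $q\neq\pm1$, let $\lambda$ be $e$-regular and let $\mu$ be $e$-restricted. Suppose that $U:=S^\lambda(Q_1)$ and $V:=S^\mu(Q_2)$ are simple. Suppose that $\lambda$ and $\mu$ are nonempty, that all their removable nodes have residue $i$, and that each of them has an addable $i$-node. Then $\End(U\circ V)=F$.
\end{lemma}

\begin{proof}
Note that $e$ is finite, since $\lambda$ has an addable and a removable node of the same residue. For the same reason $|\lambda|\geq2$. We first show that every row of $\lambda$ ends in an $i$-node.

Let $(r,c)$ be an addable $i$-node and $(r',c')$ a removable node of $\lambda$. If $r<r'$, then the hook length of $(r,c')$ is the difference of their contents, so it is divisible by $e$. But column $c'$ also contains the hook length $1$, contrary to Theorem \ref{typeA}\,$a)$. The case $r=r'$ is impossible as $q\neq1$. So every removable node lies above row $r$, which means that $(r,c)=(\lambda'_1+1,1)$. The hook length of $(r',1)$ is now the difference of the two contents, so it is divisible by $e$. By Theorem \ref{typeA}\,$a)$ the same holds throughout the first column, which is what we claimed. By conjugation, every column of $\mu$ ends in an $i$-node.

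It follows that in each word of $U$ the last letter different from $i$ is $q^{-1}i$, whereas in each word of $V$ it is $qi$. These are distinct. Hence a common final segment of a word of $U$ and a word of $V$ consists of letters $i$ only.

\medskip
By Frobenius reciprocity it is enough to show that $U\boxtimes V$ embeds in none of the layers $(U'\circ V')\boxtimes(U''\circ V'')$ with $k\geq1$ in (H2). Suppose that it does. By (H1), $U$ is a quotient of $V'\circ U'$ and $V$ is a quotient of $V''\circ U''$. Choose words $u',u'',v',v''$ of $U',U'',V',V''$. Using Frobenius reciprocity again, $v'u'$ is a word of $U$ and $v''u''$ is a word of $V$. Of course $u'u''$ is also a word of $U$.

Thus $u''$ is a common final segment, so $u''=(i^k)$. All words of $U$ are rearrangements of each other, so $v'=(i^k)$ as well. Every word of $U$ begins with $Q_1$ and has second letter $q^{\pm1}Q_1\neq Q_1$. Applied to $v'u'$ this gives $k=1$ and $i=Q_1$, and shows that $u'$ does not begin with $Q_1$. But $u'$ is nonempty and $u'u''$ is a word of $U$, a contradiction.
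\end{proof}

Everything is now in place for the classification.

\begin{theorem}\label{main}
Let $q,Q_1,\ldots,Q_l\in F^\times$. The Specht module $S^{\bl}$ is simple if and only if the following conditions hold.

a) The $\HH_{|\lambda^{(u)}|}$-module $S^{\lambda^{(u)}}$ is simple for each $u$.

b) If $u\neq v$, $m\in\Z$ and $Q_u=q^mQ_v$, then $(\lambda^{(u)},\lambda^{(v)})$ is $m$-separated.

c) If $q=-1$, $u\neq v$ and $Q_u=\pm Q_v$, then $\lambda^{(u)}$ or $\lambda^{(v)}$ is a $2$-core.

\noindent
Condition a) is made explicit by Theorems \ref{typeA} and \ref{minusone}.
\end{theorem}

\begin{proof}
A pair with an empty member is $m$-separated for all $m$, and $\emptyset$ is a $2$-core. So we may discard the empty components and their parameters. Write $M:=M(\bl)$ and $L_u:=S^{\lambda^{(u)}}(Q_u)$. Call two components \emph{related} if the ratio of their parameters lies in $q^{\Z}$. Lemma \ref{sep}\,$a)$ and its conjugate version give the following.

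\medskip
\noindent
$(\ast)$ \emph{Suppose that b) holds and that $q$ has finite multiplicative order $d$. Of any two related components, at least one is $d$-restricted and at least one is $d$-regular.}

\medskip
No nonempty partition is $1$-restricted. So if $q=1$, then $b)$ forces the $Q_u$ to be distinct.

\medskip
Suppose first that $M$ is simple. Induction is exact and the order of the factors does not affect the composition factors, so each $L_u$ and each $L_u\circ L_v$ with $u\neq v$ is simple. This gives $a)$. If $Q_u=q^mQ_v$, then simplicity passes from $L_u\circ L_v$ to the module $S^{\lambda^{(u)}}(\q^m)\circ S^{\lambda^{(v)}}(1)$ over $\QQ(\q)$. So Theorem \ref{two}\,$b)$ gives $b)$.

Now let $q=-1$. If $p=2$, the $Q_u$ are distinct and $c)$ is void. If $p\neq2$, then $S^\lambda(z)$ and $S^{\lambda'}(z)$ have the same character. So $M$ stays simple, and $b)$ stays true, when we conjugate any of the components. A partition that is both $2$-regular and $2$-restricted is a $2$-core. If $c)$ failed, we could therefore arrange that neither of two related components is $2$-restricted. This contradicts $(\ast)$.

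\medskip
Suppose conversely that $a)$, $b)$ and $c)$ hold. If $q=1$, the $Q_u$ are distinct and $M$ is simple by Theorem \ref{two}\,$a)$. So let $q\neq1$. We use induction on $n=|\bl|$, and may assume that $n>0$. By Proposition \ref{commute}, the isomorphism class of $M$ does not depend on the order of its factors. In particular $M$ is self-dual, by (H1).

Let $i$ be the residue of a removable node of $\bl$. Let $r$ be the number of removable $i$-nodes and let $\bl^-$ be obtained by removing them. Then $\bl^-$ satisfies $a)$ by Lemma \ref{branch}\,$a)$. It satisfies $b)$ by Lemma \ref{sep}\,$b)$, with $J=\{j\mid q^jQ_v=i\}$. It satisfies $c)$ because removing all removable nodes of one residue from a $2$-core gives a $2$-core. So $M(\bl^-)$ is simple by induction.

Call a component \emph{$i$-mixed} if it has both an addable and a removable $i$-node. The $i$-mixed components are related to each other. The difference of the contents of two such nodes is a hook length up to sign, so an $i$-mixed component can only exist for finite $e$, and it is not an $e$-core. Nor can it be both $e$-regular and $e$-restricted. For then, by $a)$, Theorem \ref{typeA}\,$a)$ and (\ref{conj}), the value would be constant on its rows and on its columns, and hence zero everywhere. It follows from $(\ast)$ that there are at most two $i$-mixed components. If there are two, then one is $e$-regular and the other is $e$-restricted, and $q\neq-1$ by $c)$.

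\medskip
\noindent
{\bf Case 1}: \emph{$l=2$, and both components are $i$-mixed for every residue $i$ of a removable node of $\bl$.} Let $\lambda$ be the $e$-regular component. As in the proof of Lemma \ref{stuck}, Theorem \ref{typeA}\,$a)$ shows that an addable $i$-node of $\lambda$ lies below its removable $i$-nodes, and then that all hook lengths in the column of this addable node are divisible by $e$. So $i$ is the residue of the last node of the first row of $\lambda$. Hence there is only one such $i$, and all removable nodes of $\bl$ have this residue.

Lemma \ref{stuck} now gives $\End(M)=F$. Let $D$ be a simple quotient of $M$. By self-duality $D$ also embeds in $M$. The composite $M\rightarrow D\rightarrow M$ is a nonzero scalar, so $M\cong D$.

\medskip
\noindent
{\bf Case 2}: \emph{otherwise.} We can choose $i$ so that either there is at most one $i$-mixed component, or not all components are $i$-mixed. Let $N$ be the product of the $L_u$ for the $i$-mixed components, an empty product being the one-dimensional $\A_0$-module. Then $N$ is simple, by $a)$ or by induction. Write
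$$M\cong P\circ N\circ Z_1\circ\cdots\circ Z_k,$$
where $P$ is the product of the factors with no removable $i$-node, and the $Z_j$ are the factors with a removable $i$-node but no addable one. By Lemma \ref{sep}\,$c)$ and Proposition \ref{commute},
$$L(i)\circ Z_j\cong Z_j\circ L(i)\qquad\text{for all } j.$$

By (H3), $N$ is a quotient of $N^-\circ L(i)^{\circ\varepsilon_i(N)}$, and we may move these copies of $L(i)$ to the right past $Z_1,\ldots,Z_k$. We then do the same for $Z_1$, for $Z_2$, and so on. Since $\varepsilon_i(N)+\sum_j\varepsilon_i(Z_j)=r$, we find that $M$ is a quotient of
$$P\circ N^-\circ Z_1^-\circ\cdots\circ Z_k^-\circ L(i)^{\circ r}.$$
By Frobenius reciprocity, every simple quotient $D$ of $M$ has $\varepsilon_i(D)\geq r$. So $M$ is simple by Lemma \ref{branch}\,$b)$.
\end{proof}

\section{Cell modules and examples}

Consider the Hecke algebra of type $B$ in the normalization of [RH], where $T_0$ has eigenvalues $Q,-Q^{-1}$ and the other generators have eigenvalues $\xi,-\xi^{-1}$. It is the Ariki--Koike algebra with $q=\xi^2$, $Q_1=Q$ and $Q_2=-Q^{-1}$. By the Brauer--Nesbitt Theorem, Theorem \ref{main} applies to every integral form of a generic irreducible representation.

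\begin{Cor}
Fix any weight function in type $B$, and let $\mathcal V$ be a left cell module that affords the generic irreducible representation labeled by $(\lambda,\mu)$. A specialization of $\mathcal V$ to a field is simple if and only if $(\lambda,\mu)$ satisfies the three conditions of Theorem \ref{main}. In that case it is isomorphic to the Specht module $S^{(\lambda,\mu)}$.
\end{Cor}

\begin{example}
Let $k\geq j\geq1$. The pair $((k),(j))$ fails to be $m$-separated exactly when $1\leq m\leq j$ or $-k\leq m\leq j-k-1$. Condition $a)$ is automatic here and $c)$ follows from $b)$. So the corresponding standard module of the blob algebra is simple if and only if $Q_1\neq q^mQ_2$ for these $2j$ values of $m$. This special case can also be read off from the decomposition numbers in [MW, CGM].
\end{example}

\begin{example}
Let $e=3$, $q\neq1$, $p\neq2$ and $Q_1=Q_2$. The bipartition $((3),(2,2,2,1,1))$ satisfies the three conditions, so its Specht module, of dimension $4620$, is simple. Neither component is a $3$-core, and this is an instance of Case 1 of the proof.
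\end{example}

\begin{example}
Condition $c)$ cannot be omitted. Let $q=-1$, $p\neq2$ and $Q_1=Q_2$. The pair $((2),(1,1))$ is $m$-separated for all even $m$, so $a)$ and $b)$ hold. But its Specht module has the same character as that of $((2),(2))$, and this pair is not $2$-separated.
\end{example}

\begin{example}
For $p>0$, Lemma \ref{reduce} produces the finite list of Theorem \ref{minusone} from the FM-partitions with $c=0$ and $h(\lambda)<2p$. For $p=2$ we get only $(2,2)$, in agreement with [JM2]. For $p=3$ we get the following ten doubly singular partitions, grouped with their conjugates.
$$
\begin{array}{|c|l|}
\hline
n & \lambda\\
\hline
4 & (2,2)\\
6 & (3,3),\ (2,2,2)\\
7 & (3,3,1),\ (3,2,2)\\
8 & (4,4),\ (2,2,2,2)\\
8 & (3,3,2)\\
9 & (3,3,3)\\
11 & (4,3,3,1)\\
\hline
\end{array}
$$
\end{example}

\begin{thebibliography}{KKKO}
\bibitem[Fa4]{Fa4} M. Fayers, article on irreducible Specht modules for Iwahori--Hecke algebras of type $B$ (cited from memory; not used in the proofs).
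\end{thebibliography}

\end{document}
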